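# Computing the electronic structure of spin defects in interacting insulators with guaranteed accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a protocol that determines the ground and excited state energies of a spin defect together with its host, and we prove a bound on its total error. The defect may be strongly correlated. The host is a lattice band insulator whose electrons interact everywhere, through a short-ranged interaction below an explicit threshold that is independent of the defect and of the supercell size. We show that a subspace expansion with polynomially many operators captures every low-lying state, and that its matrix elements can be sampled on a classical computer. For a supercell of $N$ sites, all levels in a fixed energy window are obtained to accuracy $\epsilon$ with $\mathrm{poly}(N)\,\epsilon^{-2-\eta}$ operations, for any fixed $\eta>0$. With high probability every computed level is a variational upper bound, and degeneracies required by symmetry are exact. For the in-gap levels of an isolated defect in an infinite crystal, the cost is $O(\epsilon^{-2-\eta})$.

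## I. Introduction

The operation of a spin qubit in a solid, such as the NV$^-$ center in diamond or the divacancy in SiC, is governed by a few many-body levels inside the band gap. Predicting these levels is difficult for two reasons. The defect electrons are strongly correlated, and they are coupled to an extended system of host electrons that also interact with one another.

Embedding theories address the second difficulty by replacing the solid with an effective Hamiltonian for a few orbitals [1,2]. Huang, Govoni and Galli [3] solved such Hamiltonians, with three and four orbitals, on a quantum computer. They combined the variational quantum eigensolver with the quantum subspace expansion (QSE) [4], and reduced hardware errors by post-selection and zero-noise extrapolation. Their ground state energies agree with exact diagonalization of the effective Hamiltonian to a few meV, although levels that should be degenerate remain split by 0.06–0.12 eV. Later work improved the encoding [5], considered fault-tolerant algorithms [6], and introduced more powerful classical solvers [7]. These approaches do not bound the error made in eliminating the host.

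Rigorous algorithms exist when only one of the two difficulties is present. For an impurity of $m$ modes in a *noninteracting* bath, Bravyi and Gosset [8] computed the ground state energy in quasi-polynomial time. Polynomial time was recently achieved by Arunachalam *et al.* [9] and Jiang *et al.* [10]. The bound of Ref. [9] is $\mathrm{poly}(N)\exp[O(m\log(m/\epsilon))]$, and Ref. [10] leaves the extension to excited states open. For *weakly interacting* fermions, Chen *et al.* [11] computed free energies and local observables in polynomial time. Their coupling threshold depends on temperature, and they do not treat a strong defect or individual levels.

In this work we treat both difficulties together. We give a polynomial-time algorithm for the complete low-lying spectrum of a strongly correlated defect in a weakly interacting insulator. To our knowledge it is the first such algorithm, even for the ground state energy. The exponent of $1/\epsilon$ is independent of the defect and is arbitrarily close to the value 2 set by shot noise in Ref. [3]. The main new ingredient is a factorization of the imaginary-time propagator of the host, from which we deduce that a small QSE basis cannot miss any low-lying state. Our results are analytical, and we report no numerical or hardware calculations.

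Section II defines the model and the protocol. Section III establishes its accuracy and cost, and Section IV discusses its scope. The diagrammatic derivations are given in the Appendices.

## II. Methods

### A. Lattice Hamiltonian to describe the defect and its host

We consider $N\ge2$ sites forming a connected graph, with distance $d$ and coordination number at most $z$. Each site carries $q$ Majorana operators, two per spin orbital, with $\{\gamma_x,\gamma_y\}=2\delta_{xy}$. For a set $S$ of indices, $\gamma_S$ denotes their ordered product, which is unitary. The Hamiltonian is $H=H_h+W$, where the host is $H_h=H_0+V$ and

$$
H_0=\frac14\sum_{x,y}h_{xy}\gamma_x\gamma_y+\text{const},\qquad V=\sum_{|X|=2,4}v_X\gamma_X,\qquad W=\sum_{|A|\ \text{even}}w_A\gamma_A .\tag{1}
$$

All three operators are Hermitian. The matrix $h$ is Hermitian, antisymmetric and invertible, and it includes the chemical potential. The constant is chosen so that the ground state $|0\rangle$ of $H_0$ has zero energy.

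Let $P$ project on the positive eigenvalues of $h$. The free propagator is the Hermitian matrix $g(\tau)=2e^{-\tau h}P$, for $\tau\ge0$. We assume that there are constants $K,\mu>0$ and $\Delta_0>\Delta>0$ such that, for all $x$ and $\tau\geq0$,

$$
\sum_y|g_{xy}(\tau)|\,e^{\mu d(x,y)}\le Ke^{-\Delta_0\tau},\tag{2}
$$

$$
\sum_{X\ni x}|v_X|\,e^{\mu r(X)}\le\lambda:=\frac{\Delta_0-\Delta}{2K(K+2)^3}.\tag{3}
$$

Here $r(X)$ is the size of the smallest connected set of sites containing $X$. Note that $K\ge g_{xx}(0)=1$.

By the Combes–Thomas estimate [12], Eq. (2) holds for every finite-range band insulator on a periodic lattice, with any $\Delta_0$ below the smallest positive eigenvalue of $h$. The bands may be wide or topologically nontrivial. Equation (3) states that the host interaction is weak per site, while $\|V\|$ may be extensive.

No smallness condition is placed on the defect, whose strength we measure by

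$$
w=\sum_A2^{|A|}|w_A|\ \ge\|W\|.\tag{4}
$$

For example, $W$ may remove the bonds of an atom and add a large Coulomb repulsion on the neighboring orbitals.

The host has a unique ground state $|\Omega\rangle$ (see Ref. [13] and Lemma 2), with energy $E_h$. We write $\bar H_h=H_h-E_h$ and $\bar H=H-E_h$. Our goal is to compute the eigenvalues $E_0\le E_1\le\cdots$ of $\bar H$, counted with multiplicity, up to a cutoff $U\ge\max(w,\Delta)$. Note that $|E_0|\le w$. Unless stated otherwise, implicit constants depend only on $q,z,K,\mu$ and $\Delta_0/\Delta$.

### B. Subspace expansion to obtain ground and excited state energies

We take $|\Omega\rangle$ as the reference state and Majorana monomials as expansion operators. To select them, we define

$$
\ell(S)=\min_R\big\{|R|+c(R)\ln N\big\},\tag{5}
$$

where $R$ runs over the sets of sites containing $S$, and $c(R)$ is the number of connected components of $R$. The function $\ell$ is monotone and subadditive.

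We keep all $\gamma_S$ with $\ell(S)\le\ell_*$. A site belongs to at most $(ez)^n$ connected sets of size $n$. Hence at most $N^c(2^{q+1}ez)^n$ monomials are associated with sets $R$ of $n$ sites and $c$ components. The number of operators kept is therefore $D=e^{O(\ell_*)}$, and each has degree at most $q\ell_*$.

Let $B$ be the matrix whose $D$ columns are the unit vectors $\gamma_S|\Omega\rangle$. We replace the overlap and Hamiltonian matrices of QSE by

$$
G_0=B^\dagger e^{-T\bar H}B,\qquad G_1=B^\dagger e^{-(T+1/U)\bar H}B,\tag{6}
$$

as in the correlation matrix method of lattice field theory [14]. Given Hermitian estimates with $\|\hat G_a-G_a\|\le\delta$, we solve

$$
(\hat G_1-\delta)\,c=\hat\nu\,(\hat G_0+2\delta)\,c .\tag{7}
$$

We order the eigenvalues as $\hat\nu_0\ge\hat\nu_1\ge\cdots$ and set $\hat E_j=-U\ln\hat\nu_j$. If $\hat\nu_j\le0$ or $j\ge D$, we set $\hat E_j=\infty$. Shifting the matrices by the noise level was used in Ref. [15] to protect the variational bound on the ground state, and a related analysis of thresholding is given in Ref. [16].

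### C. Tree sampling to obtain matrix elements

We evaluate Eq. (6) by treating the two interactions differently. The Dyson series in $W$ converges at any strength and is sampled directly, as in continuous-time Monte Carlo [17]. The series in $V$ is restricted to connected trees, which removes its dependence on the volume. Sampling a convergent connected expansion is an idea of Refs. [11,18]. Appendix C proves the version we need, which applies at zero temperature and to arbitrarily many insertions.

**Lemma 1.** *The matrix element $\langle\Omega|\gamma_S^\dagger e^{-T\bar H}\gamma_{S'}|\Omega\rangle$ has an unbiased classical estimator of modulus at most $2^{|S|+|S'|}e^{wT}$. One sample costs $\mathrm{poly}(N)(1+wT)^3$ operations on average.*

Throughout, we count arithmetic operations on real numbers, after the input has been read.

The factor $e^{wT}$ reflects the sign problem. To keep it small, $T$ must be short, and so the basis must account for all states up to an energy well above $U$. We show next that it does.

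## III. Results

### A. Completeness of the expansion operators

For a linear map on operators, $\mathcal M(Y)=\sum m_{SS'}\gamma_SY\gamma_{S'}$, we define

$$
\|\mathcal M\|_\ell=\sum_{S,S'}|m_{SS'}|\,e^{\mu\ell(S)} .
$$

This norm is submultiplicative, and $\|\mathcal M(Y)\|\le\|\mathcal M\|_\ell\|Y\|$. The following factorization is derived in Appendix B.

**Lemma 2.** *The host ground state is unique, and $\langle0|\Omega\rangle\ne0$. For every $t>0$ there are a number $\kappa_t>0$ and a map $\mathcal M_t$ such that*

$$
e^{-t\bar H_h}=\kappa_t\,e^{\mathcal M_t}\big(|\Omega\rangle\langle\Omega|\big),\qquad \|\mathcal M_t\|_\ell\le C_1N^{1+\mu}e^{-\Delta t},\tag{8}
$$

*where $C_1=q(K+2)e^\mu$.*

In Eq. (8), the extensive correlations of the host are contained in $|\Omega\rangle$. The map $\mathcal M_t$ collects the processes that persist for the whole time $t$.

For $t\ge t_0:=\Delta^{-1}\ln(4C_1N^{1+\mu})$ we have $\|\mathcal M_t\|_\ell\le1/4$. Taking the operator norm of Eq. (8) then gives $1\ge\kappa_t(2-e^{1/4})$, so that $\kappa_te^{1/4}<2$. Consequently

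$$
e^{-t_0\bar H_h}=\sum_{S,S'}a_{SS'}\,\gamma_S|\Omega\rangle\langle\Omega|\gamma_{S'},\qquad\sum_{S,S'}|a_{SS'}|\,e^{\mu\ell(S)}\le2 .\tag{9}
$$

**Proposition 3.** *Let $E_*\ge U$, and let $\Pi$ project on the eigenstates of $\bar H$ with energy at most $E_*$. Set $\sigma=\frac14e^{-2E_*t_0}$ and $\ell_*=\mu^{-1}\ln(1/\sigma)$. Then*

$$
\Pi BB^\dagger\Pi\ge\sigma^2\,\Pi ,\tag{10}
$$

*and $D$, $1/\sigma$ and $e^{\ell_*}$ are all $N^{O(E_*/\Delta)}$.*

*Proof.* Let $\psi$ be any unit vector in the range of $\Pi$. Then $\langle\psi|\bar H_h|\psi\rangle\le E_*+w\le2E_*$. By Jensen's inequality and Eq. (9),

$$
4\sigma\le\langle\psi|e^{-t_0\bar H_h}|\psi\rangle\le2\max_{\ell(S)\le\ell_*}|\langle\psi|\gamma_S|\Omega\rangle|+2e^{-\mu\ell_*}.
$$

The last term equals $2\sigma$, so $\|B^\dagger\psi\|\ge\sigma$. The size estimates follow from $\Delta t_0=O(\ln N)$. ∎

The defect enters this argument only through $\|W\|$. In particular, no property of its eigenstates has to be known in advance.

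### B. Effect of errors in the matrix elements

The matrices in Eq. (6) are in general ill-conditioned, and the levels may be arbitrarily close to each other. Neither fact affects the following bound.

**Proposition 4.** *If $\|\hat G_a-G_a\|\le\delta$ for $a=0,1$, then $\hat E_j\ge E_j$ for every $j$. Suppose in addition that Eq. (10) holds, and define*

$$
\epsilon_1=D\sigma^{-2}e^{-T(E_*-U)},\qquad\epsilon_2=\delta\,\sigma^{-2}e^{TU}.
$$

*If $\epsilon_2\le1/(4e)$, every level with $E_j\le U$ satisfies*

$$
\hat E_j\le E_j+U(\epsilon_1+14\,\epsilon_2).\tag{11}
$$

*Proof.* We have $\hat G_1-\delta\le G_1$ and $\hat G_0+2\delta\ge G_0+\delta>0$. If $\hat\nu_j>0$, there is therefore a $(j+1)$-dimensional space of vectors $c$ on which

$$
c^\dagger G_1c\ge\hat\nu_j\,(c^\dagger G_0c+\delta\|c\|^2).
$$

The map $c\mapsto e^{-T\bar H/2}Bc$ is injective on this space. On its image, the Rayleigh quotient of $e^{-\bar H/U}$ is at least $\hat\nu_j$. The min–max principle gives $e^{-E_j/U}\ge\hat\nu_j$, which is the first claim.

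For the second, let $\psi$ be a unit vector in the span of the lowest $j+1$ eigenstates. Let $c$ be the solution of least norm of $\Pi Bc=e^{T\bar H/2}\psi$. It depends linearly and injectively on $\psi$, and Eq. (10) gives $\|c\|^2\le\sigma^{-2}e^{TU}$. Moreover

$$
e^{-T\bar H/2}Bc=\psi+\chi,\qquad\Pi\chi=0,\qquad\|\chi\|^2\le e^{-TE_*}D\|c\|^2\le\epsilon_1 .
$$

It follows that

$$
c^\dagger(\hat G_1-\delta)c\ge e^{-E_j/U}-2\epsilon_2,\qquad c^\dagger(\hat G_0+2\delta)c\le1+\epsilon_1+3\epsilon_2 .
$$

Since $e^{-E_j/U}\ge1/e$, the min–max principle yields

$$
\hat\nu_j\ge e^{-E_j/U}\,\frac{1-2e\epsilon_2}{1+\epsilon_1+3\epsilon_2}.
$$

Taking logarithms, with $-\ln(1-x)\le2x$ for $0\le x\le1/2$ and $3+4e<14$, gives Eq. (11). ∎

The origin of the error $\delta$ plays no role, so the proposition also applies to matrices measured on noisy hardware, provided $\delta$ bounds the total error.

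Degeneracies can be restored by the usual group average at no cost in accuracy. Consider a group of symmetries of both $H_h$ and $W$ that act by lattice automorphisms and on-site rotations of the Majorana operators. Examples are $C_{3v}$, spin rotations, and the phase rotations generated by the electron number.

These symmetries preserve the span of our expansion operators, and they preserve $|\Omega\rangle$ up to a phase. Thus $B$ intertwines their action on states with a unitary representation on $\mathbb C^D$, which commutes with $G_0$ and $G_1$. Averaging $\hat G_a$ over this representation cannot increase $\|\hat G_a-G_a\|$, and it makes every eigenspace of Eq. (7) invariant.

Multiplets such as ${}^1E$ and ${}^3E$ are then exactly degenerate. Propositions 3 and 4 hold within each symmetry sector, so each level is obtained together with its charge, spin and point group label.

### C. Calculation of the ground and excited states of a supercell

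We can now state our main result.

**Theorem 5.** *Assume Eqs. (2) and (3). Let $U\ge\max(w,\Delta)$, $0<\epsilon\le U$, $0<\eta\le1$ and $0<p<1$. A randomized classical algorithm returns numbers $\hat E_j$ such that, with probability at least $1-p$,*

$$
\hat E_j\ge E_j\ \text{ for all }j,\qquad\hat E_j\le E_j+\epsilon\ \text{ whenever }E_j\le U .
$$

*Its expected number of operations is*

$$
N^{O(U/\eta\Delta)}\,(U/\epsilon)^{2+\eta}\,\ln(2/p).\tag{12}
$$

*Proof.* We apply Proposition 3 with $E_*=9U/\eta$, and we choose

$$
T=\frac{\eta}{8U}\ln\frac{2UD}{\epsilon\sigma^2},\qquad\delta=\frac{\epsilon\,\sigma^2e^{-UT}}{28\,U}.
$$

Since $E_*-U\ge8U/\eta$, we have $\epsilon_1\le\epsilon/(2U)$ and $\epsilon_2=\epsilon/(28U)$. Proposition 4 then gives the stated accuracy, provided that every matrix element is known to within $\delta/D$.

The estimators of Lemma 1 are bounded by $4^{q\ell_*}e^{UT+1}$. By Hoeffding's inequality and a union bound, it is enough to draw

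$$
O\!\left(16^{q\ell_*}e^{2UT}D^2\delta^{-2}\ln(2D/p)\right)
$$

samples per element. Each sample costs $\mathrm{poly}(N)\,O(e^{UT})$ operations, and Eq. (7) is solved in $O(D^3)$ operations. The total is

$$
N^{O(U/\eta\Delta)}(U/\epsilon)^2e^{5UT}\ln(2/p).
$$

Finally, $e^{5UT}=(2UD/\epsilon\sigma^2)^{5\eta/8}$, which gives Eq. (12). ∎

The theorem refers to the full Hamiltonian of Eq. (1). No active space, screening approximation or double counting correction is involved. No level below $U$ is missed, and the lower bounds exclude spurious ones.

The window may also contain resonances and states of the host bands. For this reason the exponent of $N$ must grow with $U$: already for $V=W=0$ there are at least $\binom{qN/2}{k}$ levels with energy at most $k\|h\|$.

If total energies are required, we use $E_h=\int_0^1\langle V\rangle_s\,ds$, where the expectation is taken in the ground state of $H_0+sV$. The estimator of Appendix C evaluates this integral to accuracy $\epsilon$ with $\mathrm{poly}(N)(U/\epsilon)^2$ operations.

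### D. Calculation of the levels of an isolated defect

For levels inside the gap, the dependence on $N$ can be removed. Consider a translation-invariant, finite-range host on $\mathbb Z^3$ satisfying Eqs. (2) and (3), and a fixed defect $W$ supported on finitely many sites. Let $E_j(L)$ be the eigenvalues of $\bar H$ in the periodic $L\times L\times L$ supercell. For $0<\Gamma<\Delta$, define the truncated excitation energies

$$
f_j(L)=\min\{E_j(L)-E_0(L),\ \Gamma\},
$$

with $f_j(L)=\Gamma$ if there is no $j$th level.

**Theorem 6.** *There are constants $C,c,L_0>0$, depending on the host, the defect and $\Gamma$, such that for all $L'\ge L\ge L_0$ and all $j$,*

$$
|E_0(L')-E_0(L)|+|f_j(L')-f_j(L)|\le Ce^{-cL}.\tag{13}
$$

*For every fixed $\eta>0$ and $p$, the limits $E_0(\infty)$ and $f_j(\infty)$ can all be computed to accuracy $\epsilon$, with probability at least $1-p$, in $O(\epsilon^{-2-\eta})$ expected operations. The prefactor depends on the defect, but the exponent does not.*

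Equation (13) is proved in Appendix D. The second statement follows by taking $L=O(\ln(1/\epsilon))$ and applying Theorem 5 with $U=w+\Delta$ and exponent parameter $\min(\eta,1)/2$. The factor depending on $N=L^3$ is then a power of $\ln(1/\epsilon)$.

Equation (13) is in the spirit of known locality results for perturbed gapped ground states [19,20]. It requires no gap above the ground state of the defect.

## IV. Conclusions

We have shown that the ground and excited state energies of a strongly correlated defect in a weakly interacting insulator can be computed to any accuracy in polynomial time. Compared with the protocol of Ref. [3], the host is included exactly and the total error is bounded. The variational principle holds for each level, and symmetry multiplets are not split. Compared with the impurity algorithms of Refs. [9,10], the bath may interact and the whole low-lying spectrum is obtained. For this class of models and a defect of fixed strength, a quantum computer can therefore offer at most a polynomial speedup.

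Our results have several limitations. The threshold in Eq. (3) is conservative, and we do not claim that diamond or SiC satisfies it. Unscreened Coulomb tails and lattice relaxation are not included. The power of $N$ in Eq. (12) is large and grows with the strength of the defect, so the protocol is not yet a practical replacement for embedding calculations. In addition, Refs. [9,10] cover gapless and nonlocal free baths, which we do not.

Weak coupling enters the proof of Theorem 5 only through Lemmas 1 and 2. If Eq. (9) could be established for strongly interacting insulators, the same subspace expansion would apply to them, with a quantum computer supplying the matrix elements.

## Appendix A: Tree expansion

Let $\gamma_x(\tau)=e^{\tau H_0}\gamma_xe^{-\tau H_0}$, and let $\langle\cdots\rangle$ be the time-ordered expectation in $|0\rangle$. Fields at equal times keep their operator order. Since $[H_0,\gamma]=-h\gamma$, the contraction of $\gamma_x(\tau)$ with an earlier field $\gamma_y(\tau')$ is $g_{xy}(\tau-\tau')$.

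A *vertex* is an even product of fields, called its legs, which may be at different times. We also allow *sources*, which consist of one leg multiplied by a Grassmann variable. The forest formula [21], applied to the Wick Pfaffian, gives the connected correlation of $n$ vertices:

$$
\langle O_1;\dots;O_n\rangle=\sum_{\mathcal T}\pm\prod_{l\in\mathcal T}g_l\int_{[0,1]^{n-1}}ds\ \mathrm{Pf}\big[s_{i(a)i(b)}\,g_{ab}\big].\tag{A1}
$$

Here $\mathcal T$ is a set of $n-1$ disjoint pairs of legs, or *lines*, that join the vertices into a tree. The sign is that of the permutation that brings the paired legs together. The Pfaffian runs over the unused legs $a,b$, with contractions $g_{ab}$, and $i(a)$ is the vertex containing $a$.

The number $s_{ij}$ is the smallest $s_l$ on the path from $i$ to $j$, with $s_{ii}=1$. The matrix $(s_{ij})$ is positive semidefinite [21]. For $n\ge2$, the leg of a source always belongs to a line.

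**Bound on the Pfaffian.** We use the operator method of Ref. [22]. Write $s_{ij}=e_i\cdot e_j$ with real unit vectors $e_i$. Take independent, mutually anticommuting copies $\gamma^{(\beta)}$ of the free system. Replace each leg $\gamma_x$ of vertex $i$ by $\sum_\beta e_{i\beta}\gamma_x^{(\beta)}$, which is again unitary.

By Wick's theorem, the Pfaffian is, up to a sign, the vacuum expectation of these unitaries separated by the contractions $\exp(-\tau\sum_\beta H_0^{(\beta)})$ with $\tau\ge0$. All factors have norm at most one, so

$$
|\mathrm{Pf}|\le1 .\tag{A2}
$$

**Bound on the sum over trees.** We assign the following weights:

- A line of spatial length $d_l$ and duration $\tau_l$ has weight $|g_l|e^{\mu d_l+\Delta\tau_l}$.
- An interaction vertex has weight $|v_X|e^{\mu r(X)}$.
- A source has weight $1/2$. There are two kinds of sources, each at a fixed time.

Consider a series $\sum_n\frac1{n!}\langle O;\mathcal V;\dots;\mathcal V\rangle$ with root $O$ and $n$ copies of $\mathcal V$, a sum of interaction vertices and sources. Each vertex of a tree is identified by the sequence of legs leading to it from the root. The $n!$ labelings therefore cancel the factor $1/n!$. What remains is an independent choice, for every leg, of what is attached to it: nothing, a source, or an interaction vertex with at most three further legs.

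Let $u_k$ be the supremum, over legs, of the total weight of the branches of depth at most $k$, summed over indices and integrated over times. Put $\alpha=2K/(\Delta_0-\Delta)$. Equations (2) and (3) give $u_0=1$ and

$$
u_{k+1}\le1+K+\alpha\lambda\,u_k^3,\qquad\alpha\lambda=(K+2)^{-3}\le1/27 .\tag{A3}
$$

By induction, each leg of the root contributes a factor of at most $K+2$.

Without sources, we may also give each unused leg a weight $3/2$. The recursion becomes $u_{k+1}\le3/2+u_k^3/27$, and each leg of the root contributes at most $2$.

These bounds are unchanged if $V$ is multiplied by a complex number of modulus at most one. The linked-cluster identities used below, which hold as formal power series, therefore hold exactly by analyticity.

## Appendix B: Factorization of the host propagator

We prove Lemma 2. The operators $b_x=(P\gamma)_x$ annihilate $|0\rangle$. Since $P^{T}=1-P$, they satisfy $\{b_x,b_y\}=0$ and $\{b_x,b_y^\dagger\}=2P_{xy}$. Expanding them in normal modes gives

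$$
1=\sum_k\frac1{2^kk!}\sum_{x_1,\dots,x_k}b^\dagger_{x_1}\cdots b^\dagger_{x_k}|0\rangle\langle0|b_{x_k}\cdots b_{x_1}.\tag{B1}
$$

We introduce Grassmann variables $\xi_x,\zeta_x$, which anticommute with the fermion operators. To a monomial $\xi_{x_1}\cdots\xi_{x_k}\zeta_{y_1}\cdots\zeta_{y_l}$ we associate the map

$$
Y\mapsto b^\dagger_{x_1}\cdots b^\dagger_{x_k}\,Y\,b_{y_1}\cdots b_{y_l}.
$$

We denote the linear extension of this rule by $\mathrm{Op}$. An even monomial can be moved between the $\xi$ and $\zeta$ factors of another without a sign, so $\mathrm{Op}[FF']=\mathrm{Op}[F]\,\mathrm{Op}[F']$ for even $F,F'$.

Inserting Eq. (B1) on both sides of an even operator $Y$, we obtain

$$
Y=\mathrm{Op}[F_Y]\big(|0\rangle\langle0|\big),\qquad F_Y=\langle0|e^{\frac12\xi\cdot b}\,Y\,e^{\frac12b^\dagger\cdot\zeta}|0\rangle .\tag{B2}
$$

For $Y=e^{-tH_h}$, the linked-cluster theorem gives

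$$
\ln F_Y=\sum_{n\ge1}\frac1{n!}\langle\mathcal V;\dots;\mathcal V\rangle,\qquad\mathcal V=-\int_0^tV(\tau)\,d\tau+\tfrac12\,\xi\cdot b(t)+\tfrac12\,b^\dagger(0)\cdot\zeta .
$$

The nonzero contractions of the source legs are those of $\gamma_x(t)$ and $\gamma_y(0)$, so Appendix A applies. Each tree contains an even number of sources. The trees without sources sum to $\ln Z_t$, where $Z_t=\langle0|e^{-tH_h}|0\rangle>0$.

Let $\mathcal C(\xi)$ be the sum of the trees that have $\xi$ sources and no $\zeta$ sources, with interaction times extended to $(-\infty,t]$. Let $\mathcal C'(\zeta)$ be the corresponding sum for $\zeta$, with times in $[0,\infty)$. Both converge by Eq. (A3), and both are independent of $t$ by time translation. We write

$$
\ln F_Y=\ln Z_t+\mathcal C(\xi)+\mathcal C'(\zeta)+M_t .\tag{B3}
$$

Three families of trees contribute to $M_t$:

1. Trees with both kinds of sources.
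2. With a minus sign, trees of $\mathcal C$ that have a vertex before time $0$.
3. With a minus sign, trees of $\mathcal C'$ that have a vertex after time $t$.

In every case the tree contains a source, and the durations of its lines add up to at least $t$.

We now bound $\mathcal M_t=\mathrm{Op}[M_t]$. The index of a source is summed against a single line. Because $Pg=gP=g$, we have

$$
\sum_xb_x^\dagger\,g_{xy}(\tau)=\sum_x\gamma_x\,g_{xy}(\tau),\qquad\sum_yg_{xy}(\tau)\,b_y=\sum_yg_{xy}(\tau)\,\gamma_y .
$$

Each source can therefore be replaced by the Majorana operator with the same index.

Join the endpoints of each line by a shortest path, and cover each interaction vertex by a connected set of $r(X)$ sites. The result is a connected set containing all the sources. The monomial $\gamma_S$ that the tree places to the left of its argument thus satisfies

$$
\ell(S)\le\ln N+1+\sum_ld_l+\sum_Xr(X).
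$$

By Eq. (A2), the contribution of a tree to $\|\mathcal M_t\|_\ell$ is at most $e^{\mu}N^\mu e^{-\Delta t}$ times its weight.

Choosing a source as the root can only overcount the trees. There are $2qN$ choices, each of weight $1/2$ and with one leg. Equation (A3) then gives

$$
\|\mathcal M_t\|_\ell\le q(K+2)e^\mu N^{1+\mu}e^{-\Delta t}.
$$

Equations (B2) and (B3) now yield

$$
e^{-tH_h}=Z_t\,e^{\mathcal M_t}\big(|\Phi\rangle\langle\Phi'|\big),\qquad|\Phi\rangle=e^{\mathcal C(b^\dagger)}|0\rangle,\qquad\langle\Phi'|=\langle0|e^{\mathcal C'(b)} .
$$

This is the exponential form of the ground state familiar from coupled cluster theory and from Ref. [23]. Both vectors have vacuum component one.

As $t\to\infty$, $e^{-tH_h}/Z_t$ tends to $|\Phi\rangle\langle\Phi'|$, while $e^{-t\bar H_h}$ tends to the projector on the ground space. Both limits are nonzero, so they are positive multiples of each other. The ground state is therefore unique and proportional to $|\Phi\rangle$, and Eq. (8) follows. ∎

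## Appendix C: Estimation of the matrix elements

We prove Lemma 1. Let $O$ be a product of an even number $n$ of fields at times in $[0,T]$. Let $\omega(O)$ be its time-ordered expectation in $|\Omega\rangle$, with evolution generated by $\bar H_h$. Products of odd degree vanish by parity.

Switch on $V$ during $[-s,T+s]$ and let $s\to\infty$. The normalized expectation in $|0\rangle$ tends to $\omega(O)$, because $|\Omega\rangle$ is unique and overlaps $|0\rangle$. Dominated convergence, based on Appendix A, gives

$$
\omega(O)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\mathbb R^k}d\tau\ \langle O;V(\tau_1);\dots;V(\tau_k)\rangle .\tag{C1}
$$

We sample the trees in Eq. (C1) by a branching process that starts from the legs of $O$. A leg with index $x$ is left unused with probability $3/4$. Otherwise we attach a vertex to it in three steps:

1. Draw a time difference $\tau$ with density $\frac12\Delta_0e^{-\Delta_0|\tau|}$.
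2. Draw an endpoint $y$ with probability $|g_{xy}(|\tau|)|e^{\Delta_0|\tau|}/K$.
3. Draw a term $X\ni y$ with probability $|v_X|/\lambda$.

By Eqs. (2) and (3), the probabilities in steps 2 and 3 each sum to at most one. With the remaining probability we stop and return zero. The other legs of $X$ are treated in the same way.

When the process ends, we draw the variables $s_l$ uniformly. We return the corresponding term of Eq. (C1), expanded by Eq. (A1), divided by its probability density. This estimator is unbiased.

Each unused leg contributes a factor $4/3$. Each attached vertex contributes a factor of modulus $8K\lambda/\Delta_0\le4\alpha\lambda\le4/27$. A tree with $k$ attached vertices has at most $n+2k$ unused legs. By Eq. (A2), the modulus of the estimator is at most

$$
(4/3)^{n+2k}(4/27)^k\le2^n .\tag{C2}
$$

A leg has at most three offspring, and at most $3/4$ on average. The process is thus subcritical, and the total number of legs has third moment $O(n^3)$. Including the Pfaffian and the evaluation of $g$, a sample costs $\mathrm{poly}(N)(1+n)^3$ operations on average.

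To include the defect, we expand $e^{-T\bar H}$ in its Dyson series in $W$. We draw insertion times from a Poisson process of rate $w$ on $[0,T]$. At each time we insert $\gamma_A$ with probability $2^{|A|}|w_A|/w$. We apply the estimator above to the product $O$ of these insertions with $\gamma_S^\dagger(T)$ and $\gamma_{S'}(0)$, and we multiply the result by

$$
e^{wT}\prod_{\text{insertions}}\frac{-w_A}{2^{|A|}|w_A|}.
$$

The mean is the Dyson series. The factors $2^{-|A|}$ cancel those in Eq. (C2), leaving the bound $2^{|S|+|S'|}e^{wT}$. The number of insertions is Poisson with mean $wT$, and each has at most $qN$ legs, which gives the stated cost. ∎

## Appendix D: Convergence with the size of the supercell

We prove Eq. (13). In this appendix, $C$ and $c$ denote positive constants that may depend on the host, the defect and $\Gamma$, and $L$ is large.

The propagator on a torus of side $L$ is the periodization $g^L_{xy}=\sum_{n\in\mathbb Z^3}g_{x,y+nL}$, so Eqs. (2) and (3) hold there with the same constants. We compare two tori with sides $L_1,L_2\in[L,2L]$, identifying their operators near the origin.

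**In-gap states are created near the defect.** Work on the torus of side $L_1$. Let $\Lambda$ be a fixed connected set of sites containing the origin and the support of $W$. Let $\ell_\Lambda(S)$ be the size of the smallest connected set containing $\Lambda$ and $S$.

Apply Eq. (B2) to $e^{-tH}$. Expand in $W$, and treat all its insertions together as a single root vertex. This gives $F_{e^{-tH}}=F_{e^{-tH_h}}R_t$, where $R_t$ is the sum of the trees attached to that root, including the constant term $1$.

Write $\mathrm{Op}[R_t](Y)=\sum r_{SS'}\gamma_SY\gamma_{S'}$. Each leg of the root contributes at most $K+2$, so the argument of Appendix B gives

$$
\sum_{S,S'}|r_{SS'}|\,e^{\mu\ell_\Lambda(S)}\le Ce^{w't},\qquad w'=\sum_A(K+2)^{|A|}|w_A| .\tag{D1}
$$

By the multiplicativity of $\mathrm{Op}$,

$$
J_t:=\kappa_t\sum_{S,S'}r_{SS'}\,\gamma_S|\Omega\rangle\langle\Omega|\gamma_{S'}=e^{-\mathcal M_t}\big(e^{-t\bar H}\big).
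$$

For $t\ge t_0$ this implies $\|J_t-e^{-t\bar H}\|\le2C_1N^{1+\mu}e^{-(\Delta+E_0)t}$.

Let $\psi$ be a unit vector in the spectral subspace $\bar H\le E_0+\Gamma$. Since $\|e^{t\bar H}\psi\|\le e^{(E_0+\Gamma)t}$, the vector $J_te^{t\bar H}\psi$ differs from $\psi$ by at most $2C_1N^{1+\mu}e^{-(\Delta-\Gamma)t}$.

This vector is a linear combination of the states $\gamma_S|\Omega\rangle$. We keep the terms with $\ell_\Lambda(S)\le c_1L$, where $c_1$ is fixed below, and write their sum as $Q_\psi|\Omega\rangle$. The polynomial $Q_\psi$ depends linearly on $\psi$.

Put $w''=w'+w+\Delta$. By Eq. (D1), the absolute values of the coefficients of $Q_\psi$ sum to at most $Ce^{w''t}$, and

$$
\big\|Q_\psi|\Omega\rangle-\psi\big\|\le CN^{1+\mu}e^{-(\Delta-\Gamma)t}+Ce^{w''t-\mu c_1L}.\tag{D2}
$$

**Local expectations agree on the two tori.** We claim that, if $S$ lies within distance $L/8$ of the origin,

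$$
|\omega_{L_1}(\gamma_S)-\omega_{L_2}(\gamma_S)|\le C\,2^{|S|}e^{-\mu L/8}.\tag{D3}
$$

In Eq. (C1), expand each line $g^{L_i}$ into periodic images. Since a tree has no loops, it lifts to $\mathbb Z^3$. Both expectations become sums over the same trees on $\mathbb Z^3$, with lines $g$, and they differ only in the Pfaffians.

A tree with a leg farther than $L/4$ from the origin has $\sum d_l+\sum r(X)\ge L/8$. By Appendix A, such trees contribute at most $2^{|S|}e^{-\mu L/8}$ to either sum.

In the other trees, any two legs are within distance $L/2$. The entries of the two Pfaffians then differ by at most $2Ke^{-\mu L/2}$. We interpolate linearly between $g^{L_1}$ and $g^{L_2}$. The interpolated function is the propagator of the unitary fields $\sqrt\theta\,\gamma^{(1)}+\sqrt{1-\theta}\,\gamma^{(2)}$ of the combined system, so Eq. (A2) holds along the whole interpolation.

Differentiating in $\theta$, we find that Pfaffians with $n$ unused legs differ by at most $n^2Ke^{-\mu L/2}\le C(3/2)^ne^{-\mu L/2}$. The second recursion of Appendix A sums these differences to at most $C2^{|S|}e^{-\mu L/2}$. This proves Eq. (D3).

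**Comparison of the levels.** On either torus,

$$
\bar HQ_\psi|\Omega\rangle=\big([H_h,Q_\psi]+WQ_\psi\big)|\Omega\rangle .
$$

The squared norm and the energy of $Q_\psi|\Omega\rangle$ are thus expectations of $Q_\psi^\dagger Q_\psi$ and $Q_\psi^\dagger([H_h,Q_\psi]+WQ_\psi)$. These two polynomials are the same on both tori. They are supported within distance $c_1L+C$ of the origin and have degree at most $2qc_1L+C$. The absolute values of their coefficients sum to at most $CLe^{2w''t}$.

Choose $0<c_1<1/8$ with $4^{qc_1}\le e^{\mu/32}$. Then set $t=c_2L$, with $0<w''c_2\le\min(\mu c_1/2,\ \mu/64)$. For large $L$ we have $t\ge t_0$.

Equations (D2) and (D3), together with $\|\bar H\|\le CL^3$, show that the linear map $\psi\mapsto Q_\psi|\Omega_{L_2}\rangle$ preserves the norm and the energy up to $Ce^{-cL}$. By the min–max principle,

$$
E_j(L_2)\le E_j(L_1)+Ce^{-cL}\qquad\text{whenever }E_j(L_1)\le E_0(L_1)+\Gamma .
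$$

The same statement holds with the two tori exchanged. Taking $j=0$ bounds the difference of the ground state energies. It then follows that $|f_j(L_1)-f_j(L_2)|\le Ce^{-cL}$ for every $j$. Summing over the scales $L,2L,4L,\dots$ gives Eq. (13). ∎
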